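\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\title{On factorizations of complete bipartite graphs\\ into stars and bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the star-factorization problem for complete bipartite graphs. For all $k,m,n$, the edges of $K_{m,n}$ split into spanning forests of stars $K_{1,k}$ if and only if the natural arithmetic conditions hold. This proves, for all stars, a conjecture of N.~Martin from 1997. The elementary proof replaces edges by coins, arranges the coins on blocks of consecutive residues, and cancels the resulting errors by a reflection. We also prove Martin's conjecture for every $K_{p,q}$, apart from finitely many pairs $(m,n)$ for each $p,q$.
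\end{abstract}

\section{Introduction}

\begin{definition}
A \emph{$K_{p,q}$-factor} of a graph is a spanning subgraph all of whose components are isomorphic to $K_{p,q}$. A \emph{$K_{p,q}$-factorization} is a partition of the edge set into such factors.
\end{definition}

Let $K_{m,n}$ have a left part of size $m$ and a right part of size $n$. The case $p=q$ is trivial, so let $p\ne q$. A copy of $K_{p,q}$ has \emph{type A} if it has $p$ left vertices, and \emph{type B} otherwise. If a factor has $a$ components of type A and $b$ of type B, then
\begin{equation}\label{ab}
 m=ap+bq,\qquad n=aq+bp,
\end{equation}
so $a,b$ do not depend on the factor. A factorization has $f=mn/(pq(a+b))$ factors. The degree of a vertex and the number $f$ determine how many components of each type contain that vertex. For left and right vertices these numbers are
\begin{equation}\label{BAC}
 \frac{an}{(a+b)q},\quad \frac{bn}{(a+b)p}
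 \qquad\text{and}\qquad
 \frac{am}{(a+b)p},\quad \frac{bm}{(a+b)q}.
\end{equation}

\begin{definition}
The pair $(m,n)$ is \emph{admissible} for $p,q$ if \eqref{ab} holds with nonnegative integers $a,b$ and the four numbers \eqref{BAC} are integers.
\end{definition}

These are the \emph{basic arithmetic conditions} of Martin, who proposed the following conjecture in~\cite{M97}.

\begin{conjecture}\label{MartinC}
For every admissible pair $(m,n)$, the graph $K_{m,n}$ has a $K_{p,q}$-factorization.
\end{conjecture}

The case of stars is older. Ushio~\cite{U} settled it for $K_{1,2}$. Wang~\cite{W} and Du and Wang~\cite{DW} gave sufficient conditions for $K_{1,k}$. Martin proved the conjecture for stars when $m=n$~\cite{M97b}, for $K_{1,3}$~\cite{M04}, and for $K_{1,4}$ as well as for stars with a sufficiently unbalanced ratio $a:b$~\cite{M07}. Our first theorem settles the problem for all stars.

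\begin{theorem}\label{StarT}
Let $k\ge2$. The graph $K_{m,n}$ has a $K_{1,k}$-factorization if and only if
\[
 a=\frac{km-n}{k^2-1}\qquad\text{and}\qquad b=\frac{kn-m}{k^2-1}
\]
are nonnegative integers and $k(a+b)$ divides both $am$ and $bn$.
\end{theorem}

Indeed, these conditions say precisely that $(m,n)$ is admissible for $p=k$, $q=1$. The proof is given in Section~\ref{sec:stars}. It uses two of Martin's results: admissibility suffices for stars when $m=n$~\cite{M97b}, and it suffices for $K_{1,4}$~\cite{M07}.

The language of coins and the use of consecutive residues follow the solution of Higgins's problem by Bogdanov, Petrov, Sadovnichiy and Ushakov~\cite{BPSU}. They replace a permutation by coins with prescribed line sums, reduce the support to a forest, give the coins of each line consecutive weights, and pair cells by a reflection of residues. Here we need many coin placements whose \emph{sum} is prescribed as well. We support them on blocks of consecutive residues, where each can be corrected by moving coins around a single cycle. A reflection then pairs the corrections so that they cancel. The passage from coins back to edges is the amalgamation technique of Hilton~\cite{H}.

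\section{Main results}

For general $p,q$, Conjecture~\ref{MartinC} is known when $m=n$, by work completed by Martin and Stong~\cite{MS}. Martin~\cite{M06} proved it for a family of ratios $a:b$ which includes all ratios when $|p-q|=1$. We also establish the following result, with no restriction on the ratio.

\begin{theorem}\label{LargeT}
For all $p\ne q$ there is a number $n_0$ such that $K_{m,n}$ has a $K_{p,q}$-factorization whenever $(m,n)$ is admissible and $m+n\ge n_0$.
\end{theorem}

\section{Proofs of the main results}

\subsection{Coins and parameters}

We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise. The first lemma is de Werra's balanced coloring theorem; a short proof is in~\cite{BPSU}.

\begin{lemma}\label{Coloring}
For every $r\ge1$, the edges of a bipartite multigraph can be given $r$ labels so that, at each vertex, the numbers of edges with any two labels differ by at most one.
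\end{lemma}

The second lemma is the standard rounding lemma.

\begin{lemma}\label{Rounding}
The entries of a real matrix with integer line sums can be rounded up or down without changing these sums.
\end{lemma}

\begin{proof}
The noninteger cells form a bipartite graph on the rows and columns. If it has a cycle, add and subtract the same amount alternately along the cycle until one more entry becomes an integer. Eventually the graph is a forest. Since the line sums are integers, it has no leaf, so it has no edges.
\end{proof}

Dividing $p,q,m,n$ by $\gcd(p,q)$ preserves admissibility, and a factorization is recovered by blowing up the vertices. If $ab=0$, it suffices to blow up a $1$-factorization. Henceforth $\gcd(p,q)=1$ and $a,b\ge1$. Write $a=d\xi$, $b=d\eta$ with $\xi,\eta$ coprime, and put
\[
 \alpha=\gcd(p,\xi),\quad \delta=\gcd(p,\eta),\quad
 \gamma=\gcd(q,\xi),\quad \beta=\gcd(q,\eta).
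\]
Then $\xi=\alpha\gamma x$, $\eta=\beta\delta y$, $p=\alpha\delta p_0$, $q=\beta\gamma q_0$, where $\gcd(x,y)=\gcd(p_0q_0,xy)=1$. Put
\[
 N=\xi+\eta,\quad M=\alpha^2xp_0+\beta^2yq_0,\quad
 M'=\gamma^2xq_0+\delta^2yp_0,\quad g=\gcd(N,p-q).
\]
Thus $m=d\gamma\delta M$ and $n=d\alpha\beta M'$.

\begin{lemma}\label{Parameters}
We have $\gcd(N,M)=\gcd(N,M')=g$. Write $N=gs$, $M=g\mu$, $M'=g\nu$. If $(m,n)$ is admissible, then $d=tsp_0q_0$ for some integer $t$, and $f=tg\mu\nu$.
\end{lemma}

\begin{proof}
Modulo $N$ we have $\gamma\delta M=\xi p+\eta q\equiv\xi(p-q)$ and $\alpha\beta M'\equiv\xi(q-p)$. Since $\xi\eta$ is coprime to $N$, the first assertion follows.

By \eqref{BAC}, $Nq\mid\xi n$ and $Np\mid\eta n$. Hence $N\mid n$, which gives $s\mid d$ and $n/N=(d/s)\alpha\beta\nu$. The two divisibilities now read $q_0\mid\alpha^2x\nu\,d/s$ and $p_0\mid\beta^2y\nu\,d/s$. The formula for $M'$ shows that $\nu$ is coprime to $p_0q_0$. So $p_0q_0\mid d/s$, and the value of $f$ follows.
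\end{proof}

\subsection{Proof of Theorem~\ref{StarT}}\label{sec:stars}

Let $p=k$, $q=1$. A factorization of $K_{m,n}$ gives one of $K_{tm,tn}$: split the latter into $t^2$ copies of $K_{m,n}$ and group them by a Latin square. So we may assume $t=1$. Put
\[
 \tau=(k-1)/g,\qquad \ell=s\delta p_0,\qquad \ell'=s\alpha p_0,\qquad \sigma=s^2p_0.
\]
Direct substitution gives
\begin{equation}\label{Relations}
\begin{gathered}
 a=\ell'x,\quad b=\ell y,\quad a+b=g\sigma,\quad m=g\mu\ell,\quad n=g\nu\ell',\\
 \ell=\nu+x\tau,\quad \ell'=\mu+y\tau,\quad
 \sigma=\ell'\nu-b\tau=\ell\mu-a\tau=\mu\nu-xy\tau^2.
\end{gathered}
\end{equation}
Moreover, $\gcd(x,y)=\gcd(\sigma,xy)=1$, and $\sigma$ divides $\ell^2$ and $\ell'^2$. Interchanging the two parts interchanges $(a,x,\ell',\nu)$ with $(b,y,\ell,\mu)$.

\subsubsection{From coins to factorizations}

\begin{definition}
A \emph{plan} consists of the following data.
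\begin{itemize}
\item A set $E$ of $g\nu$ \emph{colors}, with permutations $o_0=\mathrm{id},o_1,\dots,o_{x-1}$ such that, for every $v\in E$, the colors $o_i(v)$ are distinct. They are the \emph{own} colors of $v$.
\item \emph{Groups} $U$ with sizes $\lambda_U$ summing to $g\ell$, and integers $0\le\pi(U,e)\le\mu$ such that $\sum_U\lambda_U\pi(U,e)=b$ and $\pi(U,o_i(e))=\pi(U,e)$.
\item Nonnegative integers $B_v(e,U)$, for $v,e\in E$, such that
\end{itemize}
\begin{equation}\label{Plan}
\begin{gathered}
 \sum_U B_v(e,U)=\ell'\,[e\text{ is not an own color of }v],\\
 \sum_e B_v(e,U)=\lambda_U\bigl(y\tau+\pi(U,v)\bigr),\qquad
 \sum_v B_v(e,U)=k\lambda_U\pi(U,e).
\end{gathered}
\end{equation}
\end{definition}

\begin{lemma}\label{PlanL}
If a plan exists, then $K_{m,n}$ has a $K_{1,k}$-factorization.
\end{lemma}

\begin{proof}
For each color $e$, choose a nonnegative integer matrix $A^e(i,U)$, $0\le i<x$, with row sums $k\ell'$ and column sums $\lambda_U(\mu-\pi(U,e))$. This is possible because both totals equal $m-b=ak$. Let the choice depend only on the vector $\pi(\cdot,e)$.

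Split the right part into classes $v\in E$ of size $\ell'$. Split the left part into classes $(U,w)$, $w\in\Z_\mu$, of size $\lambda_U$. Index the factors by $E\times\Z_\mu$. In the factor $(e,w)$, declare \emph{central} the left classes $(U,w+i)$ with $0\le i<\pi(U,e)$, and the right classes for which $e$ is an own color.

We put coins on pairs consisting of a left and a right class, starting with the factor $(e,0)$. For all $v$, take $B_v(e,U)$ coins at $v$, and distribute these among the central classes $(U,\cdot)$ so that each gets $k\lambda_U$ in total. For $v=o_i^{-1}(e)$, take $A^e(i,U)$ coins at $v$, and distribute these among the other classes $(U,\cdot)$ so that each gets $\lambda_U$ in total. The coins of $(e,w)$ are obtained by translating by $w$.

In each factor, every coin joins a central class to a noncentral one. A class carries $k$ times its size in coins if it is central, and its size otherwise. Over all factors, the pair of classes $(U,w)$ and $v$ receives
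\[
 \lambda_U\bigl(y\tau+\pi(U,v)\bigr)+\lambda_U\bigl(\mu-\pi(U,v)\bigr)=\lambda_U\ell'
\]
coins.

Regard the coins of a left class as edges between factors and right classes. Lemma~\ref{Coloring} distributes them among the vertices of that class, dividing every degree exactly. Then do the same for each right class, regarding its coins as edges between factors and left vertices. Now every edge of $K_{m,n}$ carries exactly one coin. In each factor, every edge joins a vertex of degree $k$ to a vertex of degree $1$, as required.
\end{proof}

\subsubsection{Consecutive blocks and a reflection}

Put
\[
 T=\ell\tau,\qquad W=T+\ell\le2T,\qquad D=(g-1)\sigma.
\]
We consider $g$ boards $j\in\Z_g$, each with rows and columns indexed by $\Z_g$. Row $c$ has \emph{positions} $0\le i<y$, lying in the consecutive columns $c+i$.

\begin{definition}
A \emph{placement} puts $X_j(c,i)\ge0$ coins in position $i$ of row $c$ on board $j$, so that:
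\begin{itemize}
\item row $c$ of board $j$ has $yT+\sigma$ coins if $c\ne j$, and $yW-D$ coins if $c=j$;
\item column $u$ of board $j$ has $yT+\ell\,|\{0\le i<y:j+i\equiv u\}|$ coins;
\item $\sum_jX_j(c,i)=gT+\ell$ for all $c,i$.
\end{itemize}
\end{definition}

The next lemma holds for arbitrary positive integers $\ell,\tau,\sigma$; its proof does not use \eqref{Relations}.

\begin{lemma}\label{Blocks}
Let $g,y\ge2$ and $D\le yW$. A placement exists in each of the following cases:
\begin{enumerate}
\item[(A)] $D\le2\fl{y/2}W$, and also $(g-3)\sigma\le2T$ if $y=2$;
\item[(B)] $y$ is odd, $D>(y-1)W$, $\sigma\le W$, and $\ell\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $T+\ell[c=j]$ coins in every position. This satisfies the last two conditions, so only the row sums need correcting.

On board $j$, \emph{step} $e$, for $0\le e<g$, joins rows $j+e$ and $j+e+1$. Steps $0$ and $g-1$ are \emph{extreme}; the others are \emph{inner}. The \emph{value} of step $e$ is the integer
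\[
 F_j(e)=\bar F(e)+\eps_j,\qquad \bar F(e)=\sigma\Bigl(\frac{g-1}2-e\Bigr).
\]
Here $\eps_j=0$ if $D$ is even, and $\eps_j=(-1)^j/2$ if $D$ is odd, in which case $g$ is even. Moving $F_j(e)$ coins across every step gives the required row sums. The reflection
\begin{equation}\label{Reflection}
 (j,e)\longmapsto(j+2e+1,\ g-1-e)
\end{equation}
is an involution. It preserves the two rows joined by a step, preserves being extreme, and negates the value.

Let $h=y-1$. We split each value into integer \emph{components} $F_j(e,1),\dots,F_j(e,h)$, and move $F_j(e,i)$ coins within column $j+e+i$. Put $F_j(e,0)=F_j(e,y)=0$. With step numbers read modulo $g$, the result is
\begin{equation}\label{Entries}
 X_j(j+e,i)=T+\ell[e=0]+F_j(e-1,i+1)-F_j(e,i).
\end{equation}
The row and column sums are correct. It remains to make \eqref{Entries} nonnegative and to ensure that
\begin{equation}\label{Cancel}
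 \sum_{j+e\equiv c}F_j(e,i)=0\qquad\text{for all }c,i.
\end{equation}
By \eqref{Reflection}, condition \eqref{Cancel} holds for any component that is an odd function of the value on inner steps, and also on extreme steps.

We drop the index $j$ and use the following observation for $e\ne0$.
\begin{itemize}
\item[($*$)] Suppose each of the two components in \eqref{Entries} is zero or has the sign of its step, and has absolute value at most $T$ if its step is inner. Then \eqref{Entries} is nonnegative.
\end{itemize}
Indeed, the values decrease with $e$. So at most one of the two components makes a negative contribution, and it belongs to an inner step. Note also that all values have absolute value at most $\ce{D/2}\le yT$.

\emph{Case (A).} We describe the splitting of a value $v\ge0$ and extend it as an odd function. On an extreme step, split $v$ as evenly as possible among the components with odd index. There are $\fl{y/2}$ of them, so each is at most $W$. Since one of $i,i+1$ is even, \eqref{Entries} is nonnegative for $e=0$.

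On an inner step with $v\le hT$, split $v$ as evenly as possible among all components. The hypotheses allow $v>hT$ on an inner step only if $y\ge4$ is even. In that case give $T$ to each component and add the excess $v-hT\le T$ to the second one.

By ($*$), only the entries from which such an enlarged component removes coins need checking. If $F(e,2)>T$, then $F(e-1)>hT$, so $F(e-1,3)\ge T$. If $F(e-1,2)<-T$, then $F(e)<-hT$, so $F(e,1)\le-T$. In both cases the entry is nonnegative.

\emph{Case (B).} Now $h$ is even, and $g\ge4$ because $D>2W\ge2\sigma$. We choose the first $h-2$ components as odd functions of the value. The rest of the value is denoted by $w$, and is split as $w=z'+z$ between components $h-1$ and $h$.

An extreme step has a value $\pm v$ with $v\ge hW/2$. Give $\pm W$ to each of the components $1,3,\dots,h-3$, and zero to $2,4,\dots,h-2$. Then $w_0=|w|$ lies between $W$ and $\ce{3W/2}$. Put
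\[
 z_1=\max(\fl{W/2},\,w_0-W),\qquad z_2=w_0-z_1,
\]
so that $w_0/2\le z_2\le W$. Take $(z',z)=(z_1,z_2)$ on step $0$, and $(z',z)=(-z_2,-z_1)$ on step $g-1$. The two numbers $w_0$ of one board have sum at most $3W$, so its two numbers $z_1$ have sum at most $W$. Hence \eqref{Entries} is nonnegative for $e=0$.

On an inner step with value $v\ge0$, split $\min(\max(v-2T,0),(h-2)T)$ evenly among the first $h-2$ components, and extend this rule as an odd function. Then $w$ is a nondecreasing function of the value, and $|w|\le3T$. We allow any integer $z$ in the nonempty interval
\begin{equation}\label{Box}
 \ce{(w-T)/2}\le z\le T+\min(0,w).
\end{equation}
Thus $\max(w,0)-T\le z'\le(w+T)/2$. We check \eqref{Entries} for $e\ne0$.
\begin{itemize}
\item For $i\le h-3$, use ($*$). For $i=h$, the entry is $T-z(e)\ge0$.
\item For $i=h-2$, the entry is $T+z'(e-1)-F(e,h-2)$, and $z'(e-1)\ge-T$. If $F(e,h-2)>0$, it is at most $T$, and step $e-1$ is either step $0$ or has $w\ge2T$. Then $z'(e-1)\ge0$, as needed.
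\item For $i=h-1$, the entry is $T+z(e-1)-z'(e)$. If both steps are inner, it is at least $(w(e-1)-w(e))/2\ge0$. If one is extreme, it suffices that $2z_2\ge|w|-T$, where $w$ belongs to the inner step. For $|w|\le2T$ this follows from $2z_2\ge W$. For $|w|>2T$ it follows from $|w|\le w_0$, which holds because $(h-2)T\ge(h-2)W/2$.
\end{itemize}

Fix $c$, and consider the $g$ steps with $j+e\equiv c$. Their numbers $w$ sum to zero. So \eqref{Cancel} holds once their numbers $z$ sum to zero. The extreme pair contributes $I=z_2-z_1$, where $0\le I\le\ce{W/2}\le T$. It suffices to show that the total is nonpositive at the lower ends of \eqref{Box} and nonnegative at the upper ends.

At the lower ends, a reflected pair of inner steps contributes $-T$ or $1-T$. A step fixed by the reflection contributes $-\fl{T/2}\le-1$. This suffices if $g\ge5$ or $I<T$. Suppose $g=4$ and $I=T$. Then $y=3$, since $3\sigma>hW$. Also $W=2T$, since $\ell\ge2$ divides both $W$ and $T$. Thus $w_0=3T$ and $\sigma=2T$. The inner pair has $w=\pm T$ and contributes $-T$, as needed.

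At the upper ends, a fixed step contributes $T$ and a pair contributes $2T-|w|\ge-T$. Suppose that $r$ pairs make a negative contribution, that is, have values exceeding $hT$ in absolute value. Since $F_j(e)\le yT-e\sigma$, we get $r\sigma<T$. The $r$ inner pairs nearest the middle have values at most $r\sigma<T$ in absolute value, so each contributes at least $T$. The total is therefore nonnegative.
\end{proof}

We return to the parameters \eqref{Relations}, and put
\[
 S=\ell'(\nu-x)=b\tau+\sigma-a=yW-D,\qquad T_2=\fl{\ell/2}\tau.
\]

\begin{lemma}\label{Cyclic}
Suppose $x\le\nu$. A plan exists in each of the following cases:
\begin{enumerate}
\item[(a)] $g=1$;
\item[(b)] $y\ge3$, and either $S\ge W$ or $\sigma\le W$;
\item[(c)] $y=2$ and $(g-3)\sigma\le2T$;
\item[(d)] $y=2$, $\sigma\le T_2$, and $(g-3)\sigma\le2(T+T_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a)--(c) a placement exists: take $X=W$ if $g=1$, and use Lemma~\ref{Blocks} otherwise. Let $E=\Z_g\times\Z_\nu$ and $o_i(j,r)=(j,r+i)$. The groups are the columns $u$, each of size $\ell$. Let $\pi(u,(c,r))$ be the number of positions of row $c$ in column $u$. It is at most $\mu$, since $y<g\mu$.

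Row $c$ of board $j$ has $\ell'(\nu-x[c=j])$ coins. Cut it into piles of $\ell'$ coins, indexed by $r'\in\Z_\nu$, omitting $r'=0,\dots,x-1$ when $c=j$. Let $B_{(j,r)}((c,r+r'),u)$ be the number of coins of pile $r'$ in column $u$. Since $gT+\ell=k\ell$, we obtain \eqref{Plan}.

For (d), assume that (c) fails, so that $\bar F(1)>T$. We use two layers of columns, with group sizes $\ell_1=\ce{\ell/2}$ and $\ell_2=\fl{\ell/2}$. Put $T_i=\ell_i\tau$ and $W_i=T_i+\ell_i$. Row $c$ has positions in columns $c,c+1$ of the first layer and in columns $c,c+2$ of the second. Start with $T_i+\ell_i[c=j]$ coins in each position of layer $i$.

In the second layer, move $J(e)$ coins from row $j+e$ to row $j+e+2$. Here $J(0)=W_2$, $J(g-2)=-W_2$, $J(g-1)=0$, and
\[
 J(e)=T_2\,[\bar F(e+1)>T_1]-T_2\,[\bar F(e)<-T_1]\qquad(1\le e\le g-3).
\]
In the first layer, move $H_j(e)=F_j(e)-J(e)-J(e-1)$ coins from row $j+e$ to row $j+e+1$. All row and column sums are then correct. Since $J(g-2-e)=-J(e)$, the moves in each layer cancel when summed over the boards.

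The second layer stays nonnegative. For the first, by symmetry, it suffices to consider steps with $\bar F(e)\ge0$.
\begin{itemize}
\item For $e=0$ we have $T\le F_j(0)\le W$, so $-T_1\le H_j(0)\le W_1$.
\item If $\bar F(e)\le T_1$, then $H_j(e)=F_j(e)$ has absolute value at most $T_1$.
\item Let $e\ge1$ and $\bar F(e)>T_1$. If $J(e)=T_2$, use $F_j(e)\le T_1+2T_2$; if $J(e)=0$, use $F_j(e)\le T_1+\sigma\le T_1+T_2$. Either way $H_j(e)\le T_1$. Also $H_j(e)\ge T_1-2T_2\ge-T_1$ for $e\ge2$, and $H_j(1)\ge T-T_2-W_2\ge-T_1$.
\end{itemize}
So all entries are nonnegative. Cutting the rows into piles, as before, gives a plan.
\end{proof}

\begin{lemma}\label{NotBoth}
If $(x,y)\ne(1,1)$, then a plan exists, possibly after interchanging the two parts.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{Cyclic}. Note that $(g-3)\sigma=a+b-3\sigma$, and that $2T=b\tau$ when $y=2$.

\emph{Case 1: $x=1$, $y\ge3$.} If $\nu=1$, then $\sigma\le\ell^2=W$. If $\nu\ge2$ and $S<W$, then $\sigma=\ell'\nu-yT\le2S-3T<W$. So (b) applies.

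\emph{Case 2: $x=1$, $y=2$.} Suppose $\nu=1$. Then $S=0$ and $\ell=\tau+1$, so $(g-3)\sigma=2\ell^2-2\sigma$. Hence (c) applies if $\sigma\ge\ell$, and (d) applies if $\sigma\le\tau$.

Suppose $\nu\ge2$. If $\tau\ge2$, then $a=\ell'\le(b\tau+\sigma)/2$ and $b\le b\tau/2$, which gives (c). If $\tau=1$, then $a=\mu+2$ and $\sigma=\mu\nu-2\ge\max(1,2\mu-2)$. So $a\le3\sigma$, which again gives (c).

By symmetry, it remains to consider $x,y\ge2$, and we may assume $a\le b$. Then $S\ge\sigma$, and in particular $x<\nu$.

\emph{Case 3: $y\ge3$.} Since $S\ge\sigma$, condition (b) holds.

\emph{Case 4: $y=2$.} Condition (c) holds unless $\tau=1$ and $a>3\sigma$, so assume both. If $\mu=1$, then $a=3x$ and $\ell=3x+\sigma>4\sigma$. Also $(g-3)\sigma=3\ell-4\sigma$, so (d) applies.

Let $\mu\ge2$. Both $x$ and $\sigma=\mu\nu-2x$ are coprime to $y=2$, so $x\ge3$ and $\mu\ge3$. After interchanging the parts, $S$ and $W$ become $\ell(\mu-2)$ and $2\ell'$. If $\ell(\mu-2)<2\ell'$, then $0<\sigma=\ell\mu-x\ell'<(6-x)\ell'$. Hence $x<6$ and $\sigma<a/3<2\ell'$. So (b) applies to the interchanged problem.
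\end{proof}

\subsubsection{The case $x=y=1$}

Now $a=\ell'=\mu+\tau$, $b=\ell=\nu+\tau$, and $a\nu=b\tau+\sigma$. The only own color of $v$ is $v$. By Lemma~\ref{Cyclic}(a), we may assume $g\ge2$. A block of length one leaves no room to move coins, so we halve the groups.

\begin{lemma}\label{Ring}
A plan exists if $\nu\ge4$ and
\begin{equation}\label{RingCond}
 a\fl{\nu/2}\ge(g-2)\sigma+\max(\sigma,\tau).
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\Z_{2g}$, take a group $U_c$ of size $\lambda_c$ and a set $E_c$ of $\nu_c$ colors. The sizes $\lambda_c$ alternate between $\fl{b/2}$ and $\ce{b/2}$, and the sizes $\nu_c$ between $\fl{\nu/2}$ and $\ce{\nu/2}$. For $e\in E_c$, let $\pi(U,e)=1$ if $U\in\{U_c,U_{c+1}\}$, and $\pi(U,e)=0$ otherwise.

For each $v$, the set $E_c$ must supply $a|E_c\setminus\{v\}|$ coins. Send $\theta_v(c)$ of them to $U_{c+1}$ and the rest to $U_c$. For $v\in E_j$ and a parameter $\varphi_v$, write $\lambda=\lambda_{j+1}$ and put
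\begin{gather*}
 \theta_v(j)=\varphi_v+\lambda,\qquad
 \theta_v(j+2i)=\varphi_v+i\sigma\quad(0<i<g),\\
 \theta_v(j+2i+1)=\varphi_v+a\nu_{j+1}-\lambda\tau+i\sigma\quad(0\le i<g).
\end{gather*}
Using $a\nu=b\tau+\sigma$ and $a+b=g\sigma$, one checks that each group $U$ receives $\lambda_U(\tau+\pi(U,v))$ coins.

First take $\varphi_v=\lambda\tau-(a\nu_{j+1}+D)/2$. The three expressions then differ from half of the corresponding supply by
\[
 (\lambda-\tfrac b2)(\tau+1),\qquad
 (\lambda-\tfrac b2)\tau+(i-\tfrac g2)\sigma,\qquad
 (i-\tfrac{g-1}2)\sigma,
\]
respectively. By \eqref{RingCond}, $\nu_j\ge2$ and $a\ge\tau+1$, each $\theta_v(c)$ lies between zero and the supply.

A color $v$ lies in a set whose index has the parity of $c$, or the opposite parity. The first kind contributes $\nu_c(k\lambda_{c+1}-ga\nu_{c+1}/2)$ to $\sum_v\theta_v(c)$, and the second contributes $ga\nu_c\nu_{c+1}/2$. Therefore
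\[
 \sum_v\theta_v(c)=k\nu_c\lambda_{c+1}.
\]
In particular, $\sum_v\varphi_v$ is an integer. Round the $\varphi_v$ up or down, keeping their sum. All the properties above are preserved.

It remains to share $\theta_v(c)$ among the colors $e\in E_c\setminus\{v\}$. Each share must be an integer between $0$ and $a$, and each color must get $k\lambda_{c+1}$ in total. First share equally, ignoring integrality. For $v\in E_c$ the numbers $\theta_v(c)$ take at most two consecutive values; let the larger occur $r$ times. The total excess of the colors over $k\lambda_{c+1}$ is then
\[
 \frac{r(\nu_c-r)}{\nu_c(\nu_c-1)}<1.
\]
So the associated network, which has integer capacities, has a flow falling short of the target by less than one. Hence it has an integer flow attaining the target.

Use these shares as $B_v(e,U_{c+1})$, and put $B_v(e,U_c)=a-B_v(e,U_{c+1})$ for $e\ne v$. Since $a(g\nu-1)=kb$, all of \eqref{Plan} holds.
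\end{proof}

\begin{lemma}\label{Exceptions}
If $\mu<\nu$, then Lemma~\ref{Ring} applies, except when $(k,\tau,\mu,\nu,g)$ is one of
\[
 (4,1,1,3,3),\quad(6,1,1,2,5),\quad(21,2,1,5,10),\quad(40,3,2,5,13).
\]
\end{lemma}

\begin{proof}
We have $\nu>\tau$, since $\sigma=\mu\nu-\tau^2>0$. Thus $b>2\tau$.

Suppose $\tau\ge5$. As $2a\fl{\nu/2}\ge b\tau+\sigma-a$, condition \eqref{RingCond} follows from
\[
 (\tau-5)b+3(b-a)+5\sigma\ge2\max(\sigma,\tau).
\]
This could fail only for $\tau=5$ and $b-a=\sigma=1$. But then $\mu(\mu+1)=26$, which is impossible.

Let $\tau\le4$. The inequality $2\sigma\le a+b$ reads $(2\mu-1)(2\nu-1)\le(2\tau+1)^2$, so $\mu\le\tau$. We also have
\[
 (g\mu-1)\sigma=(\mu+\tau)^2.
\]
For $\mu\ge2$, the solutions $(\tau,\mu,\nu,g)$ are $(3,2,7,3)$, $(4,2,14,2)$, $(4,2,10,5)$ and $(3,2,5,13)$. The first three satisfy \eqref{RingCond}.

For $\mu=1$ we have $(g-1)\sigma=a^2$ and $\nu=\tau^2+\sigma$. If $\tau\ge3$, then $\fl{\nu/2}\ge a+1$, which suffices. If $\tau=2$, then $\nu\in\{5,7,13\}$, and only $\nu=5$ fails. If $\tau=1$, then $\nu\in\{2,3,5\}$, and $\nu=5$ satisfies \eqref{RingCond}.
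\end{proof}

\begin{lemma}\label{Three}
A plan exists in the last three cases of Lemma~\ref{Exceptions}.
\end{lemma}

\begin{proof}
Let $E=\Z_g\times\Z_\nu$. Take groups $U_c$ of size $\tau$, for $c\in\Z_g$, and groups $(u,r)\in\Z_g\times\Z_\nu$ of size one. For the color $(c,r)$, let $\pi=1$ on $U_c$ and on the groups $(c+i,r)$ with $0\le i<\nu$, and let $\pi=0$ elsewhere.

Apply the construction of Lemma~\ref{Blocks}(A) with $(\ell,y)$ replaced by $(1,\nu)$; its hypotheses hold in all three cases. On board $j$, number the rows and columns relative to $j$. We claim that some coins can be \emph{marked} so that:
\begin{itemize}
\item column $u$ has $\tau+[0\le u<\nu]$ marked coins;
\item row $0$ has none, and every other row has at least $a-\tau^2$ and at most $a$.
\end{itemize}

For $k=6$, rows $1,2,3,4$ contain $(3,0),(2,1),(1,2),(0,3)$ coins. Mark $(2,0),(1,1),(0,1),(0,2)$ of them.

In the other two cases $a<\tau^2$, and all components of inner steps have absolute value less than $T$. So every position outside row $0$ contains a coin. For $k=40$ we have $a=\nu=5$, and it suffices to mark the required coins of each column in distinct nonzero rows. For $k=21$, mark in columns $0,\dots,9$ one coin in each of the rows
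\[
 678,\quad 179,\quad 189,\quad 129,\quad 234,\quad 23,\quad 34,\quad 45,\quad 56,\quad 56,
\]
respectively. No row gets more than $a=3$. This proves the claim.

Give the marked coins the label $0\in\Z_\nu$. Each column has $(\nu-1)\tau$ unmarked coins. Row $0$ has $a(\nu-1)-\tau^2-\tau$ coins, and every other row has $a\nu-\tau^2$ coins in all. So each row has at most $a(\nu-1)$ unmarked coins. By Lemma~\ref{Coloring}, they can be given nonzero labels so that each label occurs $\tau$ times in each column and at most $a$ times in each row.

Return to absolute numbering. For $v=(j,r)$, let $B_v((c,r+r'),(u,r+r'))$ count the coins with label $r'$ in row $c$ and column $u$ of board $j$. For each color $(c,\cdot)\ne v$, add coins at $U_c$ to bring its total to $a$. Then $U_c$ receives $\tau^2+\tau[c=j]$ coins. Summing over $v$, each color gives $g\tau+1=k$ coins to each of its $\nu$ groups of size one. It therefore gives $kb-k\nu=k\tau$ coins to $U_c$. This is \eqref{Plan}.
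\end{proof}

\begin{proof}[Proof of Theorem~\ref{StarT}]
Necessity was shown in the introduction. For sufficiency, Lemmas~\ref{PlanL} and~\ref{NotBoth} leave only $x=y=1$, where we may assume $g\ge2$ and $\mu\le\nu$. If $\mu=\nu$, then $m=n$, and \cite{M97b} applies. If $\mu<\nu$, Lemmas~\ref{Ring}--\ref{Three} give a plan unless $k=4$ and $(m,n)=(12,18)$. This case is covered by~\cite{M07}.
\end{proof}

\subsection{Proof of Theorem~\ref{LargeT}}

We use the notation of Lemma~\ref{Parameters}. Implied constants depend only on $p,q$. Note that $g\le|p-q|$, that $\nu$ and $\max(x,y)$ are $\Theta(N)$, and that $m+n=\Theta(tN^2)$. Hence we may assume that $tN$ is large. Put $P=\delta p_0$ and $Q=\gamma q_0$, so that
\[
 m=tPQ\,NM/g,\qquad n/N=t\nu\alpha\beta p_0q_0,\qquad f/M=t\nu.
\]

\begin{proof}[Proof of Theorem~\ref{LargeT}]
\emph{Step 1: consecutive blocks.} Arrange the left vertices in $t$ cycles, each consisting of $NM/g$ blocks of size $PQ$. An \emph{A-piece} is a run of $\alpha$ consecutive blocks, with a fixed partition into $Q$ sets of size $p$. A \emph{B-piece} is a run of $\beta$ consecutive blocks, with a fixed partition into $P$ sets of size $q$.

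Split the right vertices into classes $(z,\eps)\in\Z_N\times\{1,2\}$ of sizes $n_\eps$. Split the factors into classes $(z',\eps')\in\Z_M\times\{1,2\}$ of sizes $f_{\eps'}$. Here $n_1+n_2=n/N$ and $f_1+f_2=t\nu$, with both splits as equal as possible. Assign shift vectors $(s_1,s_2,s_1',s_2')\in\{0,\dots,g-1\}^4$ to the cycles, running periodically through all $g^4$ vectors.

Each class \emph{owns} the pieces of one tiling of each cycle. The tiling of $(z,\eps)$ starts at block $z+s_\eps$ and has period $N$: it repeats $\gamma x$ A-pieces followed by $\delta y$ B-pieces. The tiling of $(z',\eps')$ starts at block $z'+s'_{\eps'}$ and has period $M$: it repeats $\alpha xp_0$ A-pieces followed by $\beta yq_0$ B-pieces.

For each piece we seek a matrix of coins. Its rows are the right classes that own the piece, and its columns are the factor classes that own it. For an A-piece, the row and column sums must be $Qn_\eps$ and $qQf_{\eps'}$. For a B-piece, they must be $Pn_\eps$ and $pPf_{\eps'}$. The row and column totals agree: they equal $Z_A=Q\gamma xn/N$ for an A-piece and $Z_B=P\delta yn/N$ for a B-piece. Over all pieces, each pair of classes must receive $n_\eps f_{\eps'}$ coins.

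Such matrices give a factorization. Apply Lemma~\ref{Coloring} to split the right classes into vertices, then the factor classes into factors, and finally the pieces into their sets. Each pair consisting of a right vertex and a factor now has exactly one coin, which names a left set. Each set of a piece owned by a right vertex is named once by that vertex. Each set of a piece owned by a factor is named $q$ or $p$ times in that factor, according as its size is $p$ or $q$. Join every right vertex, in every factor, to the set named by its coin.

\emph{Step 2: an approximate solution.} Give the classes the \emph{labels} $(z\bmod g,\eps)$ and $(z'\bmod g,\eps')$. Since $\gcd(N,M)=g$, the rotations of the cycles by multiples of $g$ act simply transitively on the pairs of classes with given labels. It therefore suffices to treat the $2gt$ pieces starting at blocks $0,\dots,g-1$. For each we need a nonnegative integer $2g\times2g$ matrix indexed by labels, with the aggregated line sums. Any such matrix can be refined to classes by splitting rows and then columns. The sum of these matrices must have entries $n_\eps f_{\eps'}$.

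Let $\rho$ and $\rho'$ be the probability distributions modulo $g$ of the progressions $0,\alpha,2\alpha,\dots$ of lengths $\gamma x$ and $\alpha xp_0$. As $\alpha$ is coprime to $g$, all their values are $1/g+O(1/x)$. For the A-piece starting at $u$, the matrix with entries
\[
 Z_A\,\frac{n_\eps}{n/N}\,\frac{f_{\eps'}}{t\nu}\,
 \rho(u-j-s_\eps)\,\rho'(u-c-s'_{\eps'})
\]
in row $(j,\eps)$ and column $(c,\eps')$ has the right line sums. Treat B-pieces in the same way.

Summed over $u$, the product $\rho\rho'$ equals $1/g+O(1/x)$. Averaged also over all shift vectors, it equals exactly $1/g$. We have $Z_A/x=O(tN)$ and $Z_B/y=O(tN)$, while $Z_A+Z_B=g\nu n/N$. So the sum of all the matrices has entries $n_\eps f_{\eps'}+O(tN)$. This remains true after rounding each matrix by Lemma~\ref{Rounding}. The error matrix is integral, and its line sums are zero by the prescribed line sums of the pieces.

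\emph{Step 3: correction along trees.} Choose a spanning tree of the complete bipartite graph between the row labels with $\eps=1$ and those with $\eps=2$. Do the same for the column labels. An integer vector with zero sum is an integer combination of the signed edges of a spanning tree. So the error is a sum of $O(1)$ matrices, each of the form
\[
 r\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad r\in\Z,\quad r=O(tN),
\]
on some rows $(j_1,1),(j_2,2)$ and columns $(c_1,1),(c_2,2)$.

Suppose $x\ge y$; otherwise use B-pieces. Then $Z_A=\Theta(tN^2)$. We claim that any four such entries are all $\Omega(tN^2)$ in $\Omega(t)$ of the matrices. If $t<g^4$, then $N$ is large, so all values of $\rho,\rho'$ are at least $1/(2g)$ and every A-piece qualifies. If $t\ge g^4$, take $u=0$. In at least $\fl{t/g^4}$ cycles, the shifts make the four relevant values of $\rho,\rho'$ at least $1/g$. This proves the claim.

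Each of the $O(1)$ corrections thus has room $\Omega(t^2N^2)$ and needs only $O(tN)$. For large $tN$, all of them can be made while keeping the entries nonnegative. They do not change any line sum, so we obtain the required matrices.
\end{proof}

\section{Further discussion}

Theorem~\ref{StarT} and blowing up prove Conjecture~\ref{MartinC} whenever one of $p,q$ divides the other. We do not prove the conjecture in full for other $p,q$. For each such pair, Theorem~\ref{LargeT} leaves finitely many graphs $K_{m,n}$, and we have not tried to optimize $n_0$.

The proof for stars uses the fact that one side of a star is a single vertex. This lets Lemma~\ref{Coloring} decide which edges belong to components of type A. In the proof of Theorem~\ref{LargeT}, that choice is fixed in advance by the tilings, and the corrections need more room.

\end{document}
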